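\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lk}{lk}

\title[Metrics with Simple Spectrum]{On the Homotopy Type of Spaces of Metrics with Simple Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed connected manifold of dimension at least $3$, the Riemannian metrics whose first $N$ nonzero Laplace eigenvalues are simple form a $K((\Z/2)^N,1)$. We show further that on oriented $3$-manifolds the same holds for the curl operator, while the corresponding space for the Hodge Laplacian has exactly $3^N$ components, each a $K((\Z/2)^N,1)$. Two metrics lie in the same component if and only if their exact, positive coexact and negative coexact eigenvalues occur in the same order. More generally, for any finite set of spectral gaps, the metrics having these gaps form a classifying space for the associated eigenbundles. The proofs realize nonlocal perturbations of these operators, in families, by metrics containing thin wires and knotted flux tubes.
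\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The low eigenvalues and eigenforms of the Hodge Laplacian on a $3$-manifold, and those of the curl operator $\ast_g d$, play a role in Floer theory \cite{LL22}, fluid dynamics and contact topology \cite{EG00,CK26}. An eigenform can be followed through a family of metrics as long as its eigenvalue stays simple. One would therefore like to know which families can be chosen so that no eigenvalues collide.

Arnold \cite{Arn72} proposed that multiple eigenvalues of geometric operators should behave like those of symmetric matrices. The local side of this principle has been studied in detail. Uhlenbeck \cite{Uhl76} proved that the Laplace--Beltrami spectrum is simple for generic metrics and along generic paths. Greilhuber and Kepplinger \cite{GK24} showed that every multiplicity has the codimension Arnold predicted. In dimension $3$, Enciso and Peralta-Salas \cite{EP12} proved generic simplicity for the Hodge Laplacian, and Kepplinger \cite{Kep22} proved that the curl spectrum is simple along generic paths.

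Kepplinger also found a global obstruction. Give a simple nonzero eigenvalue of the Hodge Laplacian on $1$-forms the \emph{colour} $0$, $+$ or $-$ according to whether its eigenform is exact, or is a curl eigenform with positive or negative eigenvalue. The order of the colours cannot change without a collision, and he exhibited metrics on $\mathbb S^3$ for which the orders differ. This leaves open whether the order is the only obstruction for paths, and what the obstructions are for families with more parameters. Transversality does not decide this, since collisions within one colour have codimension $2$ and are met by generic families of larger dimension.

In this article we determine all obstructions, for any finite part of the spectrum. Let $M$ be a closed connected manifold of dimension $n$. Metrics are smooth and carry the $C^\infty$ topology. Fix positive integers $\mathbf k=(k_1,\dots,k_r)$ and put $N_i=k_1+\dots+k_i$. A sequence $\lambda_1\le\lambda_2\le\cdots$ has \emph{gaps of type $\mathbf k$} if
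\[
\lambda_{N_i}<\lambda_{N_i+1}\qquad(i=1,\dots,r).
\]
Let $\cG^0_{\mathbf k}$ be the open set of metrics whose nonzero Laplace--Beltrami eigenvalues have gaps of type $\mathbf k$. The eigenspaces between consecutive gaps form real vector bundles of ranks $k_1,\dots,k_r$ over $\cG^0_{\mathbf k}$, which we call the \emph{blocks}. Write $BO(\mathbf k)=\prod_i BO(k_i)$.

\begin{thm}\label{thm:laplace}
If $n\ge3$, the classifying map of the blocks, $\cG^0_{\mathbf k}\to BO(\mathbf k)$, is a weak homotopy equivalence.
\end{thm}

For the Hodge Laplacian on $1$-forms of an oriented $3$-manifold, define $\cG^1_{\mathbf k}$ in the same way. Each block now splits into three bundles, one of each colour, whose ranks $k_i^0,k_i^+,k_i^-$ are locally constant.

\begin{thm}\label{thm:hodge}
Let $M$ be oriented and of dimension $3$.
\begin{enumerate}
\item[(a)] Consider the metrics whose positive curl eigenvalues have gaps of type $\mathbf k$ and whose negative curl eigenvalues, ordered by absolute value, have gaps of type $\mathbf l$. The classifying map from this space to $BO(\mathbf k)\times BO(\mathbf l)$ is a weak homotopy equivalence.
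\item[(b)] The ranks of the coloured blocks give a bijection between the components of $\cG^1_{\mathbf k}$ and the decompositions $k_i=k_i^0+k_i^++k_i^-$, $i=1,\dots,r$, into nonnegative integers. On each component the classifying map to
\[
BO(\mathbf k^0)\times BO(\mathbf k^+)\times BO(\mathbf k^-)
\]
is a weak homotopy equivalence.
\end{enumerate}
\end{thm}

Either sign may be left unconstrained in (a). Taking all $k_i=1$ and recalling that $BO(1)=\R P^\infty$, we get

\begin{cor}\label{cor:simple}
On a closed connected oriented $3$-manifold, consider the metrics for which the first $N$ nonzero eigenvalues of the Hodge Laplacian on $1$-forms are simple.
\begin{enumerate}
\item Every word in $\{0,+,-\}^N$ is the sequence of colours of such a metric. Two of these metrics can be joined through such metrics if and only if their words agree.
\item A loop of such metrics is contractible through such metrics if and only if none of the $N$ eigenforms changes sign around it. Every pattern of sign changes occurs in every component.
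\item A family of such metrics over $\mathbb S^d$, $d\ge2$, always extends to such a family over the ball.
\end{enumerate}
Statements \textup{(2)} and \textup{(3)} also hold for the curl operator, and for the Laplace--Beltrami operator in all dimensions $n\ge3$.
\end{cor}

So the order of the colours is a complete invariant for paths, and the signs picked up by the eigenforms (the Berry phases) are the only further invariants. For general gaps the theorems take the following form.

\begin{cor}\label{cor:extension}
Let $(Y,Z)$ be a finite CW pair. A family over $Z$ in one of the spaces of Theorems \ref{thm:laplace} and \ref{thm:hodge} extends to such a family over $Y$ if and only if its (coloured) blocks extend as vector bundles. Moreover, all tuples of real vector bundles over $Y$ of the appropriate ranks occur as blocks.
\end{cor}

For arbitrary symmetric matrices or operators, a gap condition defines a space that retracts onto a flag manifold; see Arnold \cite{Arn95} and Agrachev \cite{Agr11} for this topology. Our results say that the geometric operators have exactly the homotopy type of the abstract ones, in infinite dimensions. They are thus a global counterpart of Arnold's principle. To our knowledge, what was known about these spaces is the connectedness implied by \cite{Uhl76,Kep22}, the examples of \cite{Kep22}, and what follows from prescribing the spectrum. The latter was done for functions by Colin de Verdi\`ere \cite{CdV86,CdV87}, and for forms by Guerini \cite{Gue04} and Jammes \cite{Jam11}. For the Dirac operator, Nowaczyk \cite{Now15} used an essential loop of metrics to force a multiple eigenvalue.

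Our approach is to solve the extension problem first among nonlocal operators, where it is linear algebra, and then to imitate the solution by metrics without changing the boundary family. The constructions have classical sources. The use of complete graphs is due to Colin de Verdi\`ere \cite{CdV86}. Camar-Eddine and Seppecher \cite{CS02} showed that nonlocal Dirichlet forms are limits of local ones in dimension $3$, and we need a version of this with parameters. We also use laminates \cite{MT97}, perforated domains \cite{RT75}, and Moffatt's formula for the helicity of linked tubes \cite{Mof69}. The main new construction is Proposition \ref{prop:tubes}. It adds an arbitrary family of nonnegative finite rank terms to the curl problem while almost fixing the low spectrum on functions.

We remark that Theorem \ref{thm:laplace} fails on $\mathbb S^2$. There the nodal set of a first eigenfunction is a regular embedded circle \cite{Che76}, and the space of such circles has the homotopy type of $\R P^2$ by \cite{Sma59}. Hence the first eigenline bundle satisfies $w_1^3=0$. We also stress that our theorems concern finitely many eigenvalues. We make no claim about infinite words of colours, or about forms in higher dimensions.

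Section \ref{sec:prelim} sets up a way of comparing families of eigenvalue problems. Theorem \ref{thm:laplace} is proved in Subsections \ref{sub:density}--\ref{sub:laplace}, and Theorem \ref{thm:hodge} in Subsections \ref{sub:tubes}--\ref{sub:hodge}.

\section{Preliminaries}\label{sec:prelim}

Throughout, the parameter space $X$ is a closed unit ball. We allow $X$ to be a point, with $\partial X=\emptyset$.

\subsection{Families of Eigenvalue Problems}
We identify bounded symmetric forms on a separable real Hilbert space $\cH$ with operators, and write $(x\otimes y)w=\langle y,w\rangle x$. A \emph{problem} is a pair $(G,Q)$, where $G\ge0$ is bounded and $Q$ is compact and self-adjoint. Its \emph{eigenvalues} are the positive eigenvalues of $GQ$. If $G=A^{-1}$, they are the positive eigenvalues of the form $Q$ relative to the form $A$.

For bounded operators $U,W$, the map $W$ identifies the eigenspaces of $UW$ with those of $WU$, for nonzero eigenvalues. In particular, if $G=WW^*$, we may replace the problem by the self-adjoint operator $W^*QW$.

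In a \emph{family} of problems over $X$ we require $G_s$ to be strongly continuous and $Q_s$ to be norm continuous. Then $G_sQ_s$ is norm continuous. \emph{Thresholds} for the family are continuous functions $\tau_1>\dots>\tau_r>0$ on $X$ such that no $\tau_i(s)$ is an eigenvalue at $s$. The $i$-th \emph{block} $E_i$ is the bundle spanned by the eigenvectors with eigenvalue in $(\tau_i,\tau_{i-1})$, where $\tau_0=\infty$.

\begin{definition}
Given a family with thresholds, a second family \emph{imitates} it if the two agree over $\partial X$, the same functions are thresholds for the second family, and corresponding blocks are isomorphic by bundle maps which are the identity over $\partial X$.
\end{definition}

This relation is transitive. We have two ways of verifying it.

\begin{lem}\label{lem:flag}
Let $S_s$ be a norm continuous family of compact self-adjoint operators, and let $\tau_1>\dots>\tau_r>0$ be continuous. Let $F_1\subset\dots\subset F_r$ be finite rank subbundles of $X\times\cH$, and put $F_0=0$. Suppose that $\langle Sx,x\rangle>\tau_i\|x\|^2$ for $0\ne x\in F_i$, and that $S$ has at most $\operatorname{rank}F_i$ eigenvalues $\ge\tau_i$. Then the $\tau_i$ are thresholds, and there are isomorphisms $F_i/F_{i-1}\to E_i$. They are the obvious ones at every point where $F_i=E_1\oplus\dots\oplus E_i$ for all $i$.
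\end{lem}

\begin{proof}
By min-max, exactly $\operatorname{rank}F_i$ eigenvalues exceed $\tau_i$ and none equals it. Let $\Pi_i$ be the projection onto $E_1\oplus\dots\oplus E_i$. On $\ker\Pi_i$ we have $\langle Sx,x\rangle\le\tau_i\|x\|^2$, so $\Pi_i$ maps $F_i$ isomorphically onto its range. Hence $F_i\cap\ker\Pi_{i-1}$ is a complement of $F_{i-1}$ in $F_i$, and $\Pi_i$ maps it isomorphically onto $E_i$.
\end{proof}

In particular, a family of compact self-adjoint operators is imitated by every family that is uniformly close enough to it in norm and agrees with it over $\partial X$. The lemma applies to $Q$ relative to a norm continuous coercive form $A$ by taking $S=A^{-1/2}QA^{-1/2}$.

\begin{lem}\label{lem:weak}
Let $(G,Q)$ be a family with thresholds, and let $(G^j,Q^j)$ be families that agree with it over $\partial X$. Suppose the $G^j$ are uniformly bounded and that, whenever $s_j\to s$,
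\[
G^j_{s_j}\to G_s\ \text{ weakly},\qquad Q^j_{s_j}\to Q_s\ \text{ in norm}.
\]
Suppose also that the operators $Q_s,Q^j_s$ are either all nonnegative or all equal. Then $(G^j,Q^j)$ imitates $(G,Q)$ for large $j$.
\end{lem}

\begin{proof}
Write $Q=RJR$ with $R=|Q|^{1/2}$, where $J$ is the identity or the sign of $Q$, respectively. Put $T=RGR$. The map $T^{1/2}JR$ identifies the relevant eigenspaces of $GQ$ with those of $S=T^{1/2}JT^{1/2}$. Define $T^j$ and $S^j$ likewise. Since $R$ is compact, $T^j_{s_j}\to T_s$ in norm. Thus $S^j\to S$ uniformly on $X$, and Lemma \ref{lem:flag} applies.
\end{proof}

To check weak convergence we use the identity $\langle A^{-1}w,w\rangle=\sup_x(2\langle w,x\rangle-A(x))$, which gives the usual criterion:
\begin{itemize}
\item[$(\Gamma)$] Let $A_j,A$ be uniformly coercive bounded forms. Suppose that $\liminf A_j(x_j)\ge A(x)$ whenever $x_j\rightharpoonup x$. Suppose also that each $x$ in a dense set is the limit of a sequence with $A_j(x_j)\to A(x)$. Then $A_j^{-1}\to A^{-1}$ weakly.
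\end{itemize}

\subsection{Conductivities and Densities}\label{sub:media}
Fix a background metric with volume element $\mu$. Norms, determinants and integrals of functions refer to it. A \emph{conductivity} is a measurable field $\eps$ of positive definite forms on $T^*M$ such that $\eps$ and $\eps^{-1}$ are bounded. A \emph{medium} is a pair $(\eps,m)$, where the \emph{density} $m$ is a function bounded between positive constants. A metric $g$ defines a medium by $m\mu=\vol_g$ and $\eps=m\,g^{-1}$. For $n\ge3$, a medium comes from a metric, necessarily unique, exactly when
\[
m=v(\eps):=(\det\eps)^{1/(n-2)}.
\]
Families of smooth media are continuous in $C^\infty$, and other families are continuous in $L^\infty$.

The \emph{function problem} $(G^0,Q^0)$ of a medium lives on $H^1(M)/\R$. It is given by
\[
G^0=D^{-1},\qquad D(f)=\int\eps(df,df),\qquad Q^0(f)=\min_{c\in\R}\int(f-c)^2m .
\]
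For a metric, its eigenvalues are the reciprocals of the nonzero Laplace eigenvalues. By Rellich's theorem, $Q^0$ converges in norm when uniformly bounded densities converge weakly.

Now let $M$ be oriented and $n=3$. We identify $2$-forms with vector fields by means of $\mu$. Let $\cB$ be the Hilbert space of exact $L^2$ $2$-forms. The helicity
\[
Q^1(B,B')=\int\beta\wedge B',\qquad d\beta=B,
\]
is a compact symmetric form on $\cB$, with infinitely many eigenvalues of each sign. Let $G^1(\eps)$ be the inverse of the \emph{energy} $\int\eps^{-1}(B,B)$ on $\cB$. For a metric $g$ this energy is $\|B\|^2_{L^2(g)}$. If $\ast_gd\alpha=\lambda\alpha$ with $\lambda\ne0$, then $G^1Q^1d\alpha=\lambda^{-1}d\alpha$. So the two \emph{curl problems} $(G^1,\pm Q^1)$ describe the colours $\pm$, and the function problem describes the colour $0$.

Every functional on $\cB$ has the form $\ell_\beta(B)=\int\beta\wedge B$ with $\beta\in L^2$. The exact $2$-forms are the annihilator of the closed $1$-forms. The projection theorem therefore gives
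\begin{equation}\label{eq:dual}
\langle G^1(\eps)\ell_\beta,\ell_\beta\rangle
=\sup_{B\in\cB}\Big(2\ell_\beta(B)-\int\eps^{-1}(B,B)\Big)
=\inf_{d\eta=0}\int\eps(\beta+\eta,\beta+\eta).
\end{equation}
We use \eqref{eq:dual} to define $G^1(\eps)$ for bounded semidefinite $\eps$ as well. In that case the energy of $B$ is the least value of $\|w\|^2_{L^2}$ with $B=\eps^{1/2}w$, and is infinite if there is no such $w$. Note that $G^1(\eps)$ is monotone and homogeneous of degree one in $\eps$.

\begin{lem}\label{lem:conv}
Let $\eps_j,\eps$ be conductivities with uniform upper and lower bounds. Suppose that $\int\eps_j(\beta_j,\gamma)\to\int\eps(\beta,\gamma)$ whenever $\gamma$ is a smooth $1$-form and $\beta_j\rightharpoonup\beta$ in $L^2$ with $d\beta_j$ bounded in $L^2$. Then $G^0(\eps_j)\to G^0(\eps)$ weakly, and likewise for $G^1$ when it is defined.
\end{lem}

\begin{proof}
For such a sequence, use $\eps_j(\beta_j,\beta_j)\ge2\eps_j(\beta_j,\gamma)-\eps_j(\gamma,\gamma)$, pass to the limit, and let $\gamma\to\beta$. This gives $\liminf\int\eps_j(\beta_j,\beta_j)\ge\int\eps(\beta,\beta)$. For smooth $\gamma$ we also have $\int\eps_j(\gamma,\gamma)\to\int\eps(\gamma,\gamma)$. The claim for $G^0$ follows from $(\Gamma)$. The claim for $G^1$ follows from the last expression in \eqref{eq:dual}, with $\beta$ smooth.
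\end{proof}

The hypothesis holds if $\eps_j\to\eps$ almost everywhere. The nonsmooth conductivities built below differ from a smooth family by finitely many terms. Each involves a fixed bounded measurable function or tensor, with a coefficient that vanishes over $\partial X$. By Lemmas \ref{lem:weak} and \ref{lem:conv}, mollifying these fixed fields produces a smooth family that imitates the nonsmooth one. It therefore suffices to construct measurable conductivities.

\section{Main Results}

\subsection{Increasing the density}\label{sub:density}
We first remove the constraint $m=v(\eps)$, in one direction.

\begin{proposition}\label{prop:density}
Let $n\ge3$ and let $(\eps_s,m_s)$ be a family of smooth media with $m_s\ge v(\eps_s)$, with equality over $\partial X$. Given thresholds, its function problem is imitated by that of a family of smooth metrics $g'_s$ which agrees with the given media over $\partial X$.

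Suppose in addition that $M$ is an oriented $3$-manifold, that $P_s\ge0$ is a norm continuous family of operators on $\cB$, and that thresholds are given for $(G^1(\eps)+P,\pm Q^1)$. Then we can also arrange that $(G^1(g')+P,\pm Q^1)$ imitate these two families.
\end{proposition}

\begin{proof}
Put $p=(n-1)/(n-2)$. For $a\ge0$ let $\varrho(a,y)$ be the multiple of $e^{a\cos y}$ whose mean in $y$ is $1$. The mean $R(a)$ of $\varrho(a,\cdot)^p$ increases strictly from $1$ to $\infty$. Thus $m=R(a)v(\eps)$ for a continuous function $a$ on $X\times M$ that vanishes over $\partial X$.

Fix a Morse function $\varphi$ on $M$. Replace $a$ by a family of smooth nonnegative functions that vanishes over $\partial X$ and near the critical points of $\varphi$. We can do this with a uniform bound and an arbitrarily small change in $L^n(M)$. This changes $Q^0$ arbitrarily little and does not change $G^0$ or $G^1$, so we may assume $a$ has these properties. Set
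\[
\eps^j=\eps+(\varrho(a,j\varphi)-1)\,\eps^\parallel,\qquad
\eps^\parallel(\beta,\beta)=\eps(\beta,\beta)-\frac{\eps(\beta,d\varphi)^2}{\eps(d\varphi,d\varphi)} .
\]
These are smooth conductivities with uniform bounds, equal to $\eps$ over $\partial X$. Along any convergent sequence of parameters, $v(\eps^j)=\varrho(a,j\varphi)^pv(\eps)$ converges weakly to $m$.

It remains to check the hypothesis of Lemma \ref{lem:conv}. This is local, so take $\gamma$ supported in a chart where $d\varphi\neq0$. The vector field $Y=\eps^\parallel(\gamma,\cdot)$ satisfies $d\varphi(Y)=0$. Hence $\beta_j(Y)\mu=d\varphi\wedge\beta_j\wedge\Xi$ for a smooth compactly supported $(n-2)$-form $\Xi$ that does not depend on $\beta_j$. If $\psi(a,y)$ is a periodic primitive in $y$ of $\varrho-1$, then
\[
(\varrho(a,j\varphi)-1)\,d\varphi=d\big(j^{-1}\psi(a,j\varphi)\big)+O(j^{-1}).
\]
By Stokes' theorem and the bounds on $\beta_j$ and $d\beta_j$, we get $\int(\eps^j-\eps)(\beta_j,\gamma)=O(j^{-1})$, uniformly in $s$. By Lemmas \ref{lem:conv} and \ref{lem:weak}, the metrics with conductivity $\eps^j$ have the required properties for large $j$.
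\end{proof}

\subsection{Nonlocal terms in the function problem}

\begin{proposition}\label{prop:wires}
Let $n\ge3$ and let $(\eps_s,m_s)$ be a family of smooth media. Let $k_s(x,x')\ge0$ be continuous on $X\times M\times M$ and zero for $s$ near $\partial X$, and put
\[
J_s(f)=\iint k_s(x,x')\,(f(x)-f(x'))^2 .
\]
Given thresholds, $((D+J)^{-1},Q^0)$ is imitated by the function problem of a family of smooth media $(\eps'_s,m_s)$ with $\eps'=\eps$ over $\partial X$.
\end{proposition}

\begin{proof}
We construct a sequence of conductivities, suppressing the index $j$ on the auxiliary objects.

Let $\theta\to0$ as $j\to\infty$. For small $h$, take a maximal $h$-separated set $\{x_a\}$, its Voronoi cells $C_a$, and the closed balls $B_a$ of radius $\theta h$ about the $x_a$. Write $f_a$ for the mean of $f$ on $B_a$. The Poincar\'e inequality gives
\[
\sum_a\int_{C_a}(f-f_a)^2\le C(\theta)h^2\|df\|^2_{L^2}.
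\]
Choose $h$ so that $h$ and $C(\theta)h^2$ tend to zero. Put $\kappa_{ab}(s)=\int_{C_a\times C_b}k_s$. Then
\begin{equation}\label{eq:graph}
\sum_{a\neq b}\kappa_{ab}(s_j)\big((f_j)_a-(f_j)_b\big)^2\to J_s(f)
\end{equation}
whenever $s_j\to s$ and $f_j\rightharpoonup f$ in $H^1$.

Since $n\ge3$, we can join $B_a$ to $B_b$, for all ordered pairs $a\ne b$, by pairwise disjoint arcs. Give them disjoint product neighbourhoods with coordinates $(y,z)\in D^{n-1}\times[0,1]$. We arrange that these meet the balls exactly in their end discs, which lie in $\partial B_a$ and $\partial B_b$. Let $W_{ab}$ be the \emph{wire} $\{|y|<\rho\}$ in this neighbourhood, and let $\omega_\rho$ be the volume of its cross-section. Choose a continuous $\chi:X\to[0,1]$ that is $0$ on $\partial X$ and $1$ wherever $k_s\neq0$. Define a conductivity by
\[
D^j_s(f)=D_s(f)+\Lambda\chi(s)\sum_a\int_{B_a}|df|^2
+\sum_{a\ne b}\frac{\kappa_{ab}(s)}{\omega_\rho}\int_{W_{ab}}(\partial_zf)^2\,dy\,dz .
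\]
We choose first $\rho$ and then $\Lambda$ so that $(\Gamma)$ holds for $D^j_{s_j}$ and $D_s+J_s$ whenever $s_j\to s$.

Let $f$ be smooth. Using cutoffs on the doubled balls, replace $f$ by a function $f'$ that equals $f(x_a)$ on $B_a$. Its gradient is $O(\|df\|_\infty)$, and it differs from $f$ on a set of volume $O(\theta^n)$. So $f'\to f$ in $H^1$. Since $n-1\ge2$, there are cutoffs $\zeta_\rho(y)$, equal to $1$ for $|y|<\rho$, that tend to zero in $H^1(D^{n-1})$ as $\rho\to0$. Near each arc, replace $f'$ by
\[
(1-\zeta_\rho)f'+\zeta_\rho\big((1-z)f(x_a)+zf(x_b)\big).
\]
The values on the balls do not change. For $\rho$ small enough, independently of $f$, the change in $H^1$ is at most $\|f\|_{C^1}/j$. For the resulting function the second term of $D^j$ vanishes, and the third is the sum in \eqref{eq:graph}. This proves the second condition in $(\Gamma)$.

By Jensen's inequality, the energy in $W_{ab}$ is at least $\kappa_{ab}(f'_{ab}-f''_{ab})^2$, where $f'_{ab}$ and $f''_{ab}$ are the means of $f$ over the two ends of the wire. By the trace inequality on the balls, we can take $\Lambda$ so large that
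\[
\sum_{a\ne b}\kappa_{ab}(s)\big((f'_{ab}-f_a)^2+(f''_{ab}-f_b)^2\big)\le j^{-1}D^j_s(f)
\]
for all $f$ and $s$. Together with \eqref{eq:graph} and the weak lower semicontinuity of $D_s$, this gives the first condition in $(\Gamma)$. We conclude by Lemma \ref{lem:weak} and mollification.
\end{proof}

\subsection{The Laplace--Beltrami operator}\label{sub:laplace}
The bundle of orthonormal frames of the blocks is a principal $\prod_iO(k_i)$-bundle over $\cG^0_{\mathbf k}$. The classifying map is a weak equivalence if and only if its total space is nonempty and weakly contractible. So we have to prove the following for every ball $X$:
\begin{itemize}
\item[(E)] A family over $\partial X$ with the given gaps, together with frames of its blocks, extends to such a family with frames over $X$.
\end{itemize}
It is enough to extend the frames as bases, since these can then be orthonormalized. By definition, an imitating family inherits such an extension.

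\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Extend the given metrics and frames to the collar $\frac12\le|s|\le1$, radially constant. Extend the metrics to all of $X$ in any way. Let $(\eps_s,m_s)$ be the associated media, and put $N=N_r$.

The linearly independent $N$-tuples in $C^\infty(M)/\R$ form a weakly contractible space. So, using Gram--Schmidt, the frames extend to smooth functions $x_1(s),\dots,x_N(s)$, $s\in X$, that are orthonormal and have mean zero with respect to $m_s$. Let $F_i$ be the span of the first $N_i$ of them. Put $w_l=r+1-i$ for $N_{i-1}<l\le N_i$, where $N_0=0$. Choose a continuous $\chi:X\to[0,1]$ that vanishes near $\partial X$ and equals $1$ for $|s|\le\frac12$. Define
\[
A_s(f)=D_s(f)+\Lambda\chi(s)\Big(C\,Q^0_s(f)-\sum_lw_l\,Q^0_s(f,x_l)^2\Big).
\]
The expression in parentheses equals
\[
\frac12\iint\Big(\frac{C}{\int m}+\sum_lw_l\,x_l(x)x_l(x')\Big)(f(x)-f(x'))^2\,m(x)m(x').
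\]
For large $C$ the kernel is positive, so $A_s$ is of the type treated in Proposition \ref{prop:wires}.

Choose $\Lambda$ larger than the maximum of $D_s/Q^0_s$ on $F_r$, over all $s\in X$. We claim that
\begin{equation}\label{eq:gap}
\max_{F_i}A_s/Q^0_s<\lambda_{N_i+1}(A_s)
\end{equation}
for all $i$ and $s$, where eigenvalues are taken relative to $Q_s^0$. On the collar, $F_i$ is the sum of the first $i$ blocks of $D_s$. The added term preserves all eigenspaces there and can only widen the gaps, so \eqref{eq:gap} holds. Where $\chi=1$, the left side is less than $\Lambda(C-r+i)$. On the $Q^0_s$-orthogonal complement of $F_i$ we have $A_s\ge\Lambda(C-r+i)Q^0_s$, so \eqref{eq:gap} holds there too.

Let $1/\tau_i(s)$ be the midpoint of the two sides of \eqref{eq:gap}. By Lemma \ref{lem:flag}, the $\tau_i$ are thresholds for $(A^{-1},Q^0)$, its blocks have ranks $k_i$, and the given frames extend over $X$. By Proposition \ref{prop:wires}, this family is imitated by smooth media $(\eps'_s,m_s)$.

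Multiplying a medium by a positive constant $t$ changes neither the eigenvalues nor the eigenvectors of its function problem. On the other hand, $v(t\eps')=t^{n/(n-2)}v(\eps')$. Put
\[
t(s)=\min\Big\{1,\ \min_M\big(m_s/v(\eps'_s)\big)^{(n-2)/2}\Big\}.
\]
This function is continuous and equals $1$ on $\partial X$, and $tm\ge v(t\eps')$. Proposition \ref{prop:density}, applied to $(t\eps',tm)$, gives the family of metrics required in (E).
\end{proof}

\subsection{Nonlocal terms in the curl problem}\label{sub:tubes}
From now on $M$ is an oriented $3$-manifold. We want to add a term $V\otimes V$ to $G^1$, which we do by installing an insulated tube that carries flux around a long knot. The next lemma finds room for such knots. It provides a set which is almost invisible as an obstacle, but whose cycles can stand in for any given fields.

\begin{lem}\label{lem:holes}
Let $V_1,\dots,V_q$ be smooth exact $2$-forms and let $\delta>0$. There are connected open sets $H_j\subset M$ with $\vol H_j\to0$, positive numbers $\Phi_j\to0$, and integral $1$-cycles $z_{j,a}$ in $H_j$ that are null-homologous in $M$, with the following properties. Write $\cB_j=\{B\in\cB:B=0\text{ on }H_j\}$.
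\begin{enumerate}
\item[(i)] $\big|\Phi_j\oint_{z_{j,a}}\beta-Q^1(V_a,B)\big|\le\delta\|B\|$ for all $a$ and all $B=d\beta\in\cB_j$.
\item[(ii)] Every $B\in\cB$ is the limit of a sequence $B_j\in\cB_j$.
\item[(iii)] There are extension operators $H^1(M\setminus \overline{H}_j)\to H^1(M)$ with uniformly bounded norms.
\end{enumerate}
\end{lem}

\begin{proof}
For $B\in\cB$ let $\beta$ be the coexact primitive, so that $\|\beta\|_{H^1}\le C\|B\|$. Let $F:M\to\R^2$ be smooth, and let $\Omega$ be a closed square of regular values. The fibres over $\Omega$ are closed oriented $1$-manifolds. They are null-homologous in $M$, because they are homologous to the empty fibre over a distant point. Write $dy$ for the area form of $\R^2$. The function $\Gamma(y)=\oint_{F^{-1}(y)}\beta$ satisfies
\[
\|\Gamma\|_{H^1(\Omega)}\le C\|B\|,\qquad \int_{F^{-1}(\Omega)}\beta\wedge F^*(u\,dy)=\int_\Omega\Gamma u\,dy .
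\]
Divide $\Omega$ into $p^2$ equal squares. In each of them take a concentric square or disc of relative size $\theta$. Let $u_p$ be the multiple of the indicator function of their union that has mean $1$ on $\Omega$. For fixed $\theta$ we have $u_p\rightharpoonup1$ in $L^2(\Omega)$, so Rellich's theorem gives
\begin{equation}\label{eq:array}
\sup_{\|B\|\le1}\Big|\int_\Omega\Gamma\,(u_p-1)\,dy\Big|\to0\qquad(p\to\infty).
\end{equation}

\emph{Step 1: disjoint tubes.} Write the $V_a$ as finite sums of forms $df\wedge dh$ with $f,h$ smooth. We treat all these terms in turn. Each functional $B\mapsto\int\beta\wedge df\wedge dh$ will be approximated in norm by one carried by finitely many closed solid tori. These will have arbitrarily small total volume and be disjoint from those chosen before.

Let $S$ be the union of the earlier tori. Choose $\chi:M\to[0,1]$ smooth and zero near $S$, with $1-\chi$ supported in a set of volume close to $\vol S$. Replacing $f$ by $\chi f$ changes the functional by $\pm\int B\wedge(1-\chi)f\,dh$. The constant in the resulting bound $C\vol(\operatorname{supp}(1-\chi))^{1/2}\|B\|$ depends only on the original terms. So this change is as small as we like, provided the earlier volumes were chosen small enough.

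Let $F=(\chi f,h)$. All points of $S$ are critical, so regular fibres avoid $S$. By Sard's theorem, $F^*dy$ vanishes almost everywhere on the preimage of the critical values. Up to an error that is small in $L^2$, we may therefore restrict $F^*dy$ to the preimage of finitely many nonoverlapping closed squares of regular values. In each square, replace $1$ by $u_p$, formed with small closed squares. The preimage of the support has volume $O(\theta^2)$, uniformly in $p$. Choose $\theta$ small, and then $p$ large according to \eqref{eq:array}.

At the end we have finitely many pairwise disjoint sets $T_b\cong[0,1]^2\times\Sigma_b$, where $\Sigma_b$ is a closed oriented $1$-manifold that is null-homologous in $M$. We also have real numbers $c_{ab}$ such that, with $\Gamma_b(y)=\oint_{\{y\}\times\Sigma_b}\beta$,
\begin{equation}\label{eq:step1}
\Big|Q^1(V_a,B)-\sum_bc_{ab}\int_{[0,1]^2}\Gamma_b\,dy\Big|\le\frac\delta2\|B\|\qquad(B\in\cB).
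\end{equation}
These data are now fixed.

\emph{Step 2: the sets $H_j$.} Let $\theta\to0$ as $j\to\infty$, and let $p\to\infty$ so fast that \eqref{eq:array} tends to zero for each $T_b$, with discs in place of small squares. Let $H'$ be the union, over all $b$, of the products of these open discs with $\Sigma_b$. Then $\vol H'=O(\theta^2)$.

Join the components of $H'$ by finitely many disjoint arcs in its complement, meeting $\partial H'$ orthogonally. Thin neighbourhoods of these arcs in $M\setminus H'$ are $2$-bi-Lipschitz to Euclidean cylinders with end discs on $\partial H'$. We obtain $H_j$ by adding to $H'$ such cylinders, of very small radius and with total volume at most $1/j$.

Let $z^b$ be the sum of the $p^2$ central fibres in $T_b$. If $B\in\cB_j$, then $\beta$ is closed on $H_j$, so $\Gamma_b$ is constant on each small disc. Hence $p^{-2}\oint_{z^b}\beta=\int\Gamma_bu_p\,dy$. Put
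\[
\Phi_j=p^{-3},\qquad z_{j,a}=\sum_b\lfloor p\,c_{ab}\rfloor z^b .
\]
Then \eqref{eq:array} and \eqref{eq:step1} give (i) after we discard finitely many $j$.

For (ii) it suffices to treat smooth $B$. In each doubled disc, use a radial map that collapses a neighbourhood of the closed small disc to its centre and is the identity near the outer boundary. This defines a smooth map $\psi:M\to M$ whose Lipschitz constant is bounded independently of $j$. The exact form $\psi^*B$ vanishes near $\overline{H'}$, since $\psi$ has rank one there. It is uniformly bounded and equals $B$ off a set of volume $O(\theta^2)$. Now collapse the thin cylinders onto their axes in the same way, cutting off the collapse near their ends, where $\psi^*B$ already vanishes. If the cylinders are thin enough, the resulting form lies in $\cB_j$. These forms converge to $B$ in $L^2$.

For (iii), fix an extension operator from the annulus $1<|y|<2$ to the disc $|y|<2$ that is bounded on $L^2$ and on $H^1$ and preserves constants. After rescaling, its bounds on $\|f\|_{L^2}$ and on $\|df\|_{L^2}$ do not depend on the radius. Applied in each cross-section of a cylinder, it commutes with the derivative along the axis. Use it first to fill in the thin cylinders, and then to fill in $H'$ in the fixed coordinates of the $T_b$.
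\end{proof}

\begin{proposition}\label{prop:tubes}
Let $g_s$ be a family of smooth metrics. Let
\[
P_s=\sum_{a=1}^q\kappa_a(s)\,V_a\otimes V_a,
\]
where the $V_a$ are smooth exact $2$-forms and the $\kappa_a\ge0$ are continuous and vanish near $\partial X$. Suppose thresholds are given for the function problem of $g_s$ and for the two families $(G^1(g_s)+P_s,\pm Q^1)$. Then there is a family of smooth metrics, equal to $g_s$ over $\partial X$, whose function problem and curl problems imitate these three families.
\end{proposition}

\begin{proof}
Let $\eps_s$ be the conductivity of $g_s$, and put $G_s=G^1(\eps_s)$. Apply Lemma \ref{lem:holes} with a small $\delta$, to be fixed below. We mostly suppress the index $j$.

\emph{Step 1: the metrics.} Since $H$ is connected, the cycles $z_a$ are homologous in $H$ to disjoint knots $K_a\subset H$. A band sum of $K_a$ with a small meridian of $K_b$ changes $\lk(K_a,K_b)$ by $\pm1$. It preserves the other linking numbers and the classes in $H_1(H)$. We may also choose framings freely. So all the linking numbers, including the self-linking numbers, can be prescribed.

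Take disjoint closed tubular neighbourhoods $U_a\cong\mathbb D\times\R/\Z$ of the $K_a$ inside $H$. Here $\mathbb D$ is a disc of area $1$, the coordinates are $(y,z)$, and the product structure is given by the framing. Let $V'_a$ be the $2$-form equal to $\Phi\,dy$ on $U_a$ and to zero elsewhere. It belongs to $\cB$ because $K_a$ is null-homologous. We have $Q^1(V'_a,V'_b)=\Phi^2\lk(K_a,K_b)$ by \cite{Mof69}, where for $a=b$ the linking number is that of two parallel circles. We choose the linking numbers so that the first of the following inequalities holds. The second is Lemma \ref{lem:holes}(i).
\begin{equation}\label{eq:links}
|Q^1(V'_a,V'_b)-Q^1(V_a,V_b)|\le\Phi^2,\qquad
|Q^1(V'_a-V_a,B)|\le\delta\|B\|\quad(B\in\cB_j).
\end{equation}

Define a rank one tensor $e_a$, supported in $U_a$, by $\int e_a(\beta,\beta)=\Phi^2\int_{U_a}\beta(\partial_z)^2\,dy\,dz$. For $0\le\sigma\le1$ put
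\[
\eps(s,\sigma)=
\begin{cases}
\eps_s&\text{on }M\setminus H,\\
\sigma\eps_s+\sum_a\kappa_a(s)e_a&\text{on }H.
\end{cases}
\]
Choose a continuous $u:X\to[0,1]$ that equals $1$ on $\partial X$ and vanishes on a neighbourhood of the supports of all $\kappa_a$. Our metrics will be those with conductivity
\[
\eps'_s=\eps\big(s,\max\{u(s),\sigma_j\}\big),
\]
where $j$ is large and $\sigma_j>0$ is very small.

For fixed $j$, the operator $G^1(\eps(s,\sigma))$ is strongly continuous on $X\times[0,1]$. Indeed, along a convergent sequence of parameters the tensors converge uniformly, and they are at least $1-o(1)$ times their limit. By \eqref{eq:dual}, the operators converge weakly and obey the same lower bound. Nonnegative operators that tend to zero weakly do so strongly, which proves the assertion. By Lemma \ref{lem:weak}, it is thus enough for the curl problems to treat $\eps(s,u(s))$ and then to take $\sigma_j$ small.

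\emph{Step 2: the curl problems.} Let $G'_s$ be defined like $G^1(\eps(s,u(s)))$, but without the terms $\kappa_ae_a$. It is also strongly continuous in $s$. We claim that the curl problems of $\eps(s,u(s))$ have the same eigenvalues and eigenvectors as those obtained from
\begin{equation}\label{eq:model}
G'_s+\sum_a\kappa_a(s)\,V'_a\otimes V'_a .
\end{equation}
There is nothing to prove if all $\kappa_a(s)$ vanish, so assume $u(s)=0$.

A form $B$ of finite energy is then the sum of a form vanishing on $H$ and of forms $f_aV'_a$, for those $a$ with $\kappa_a>0$. The $U_a$ are disjoint and compactly contained in $H$, so $dB=0$ forces each $f_a$ to depend only on $y$. Then $f_aV'_a$ is exact, and the remainder lies in $\cB_j$. The energy of $f_aV'_a$ is $\kappa_a^{-1}\|f_a\|^2_{L^2(\mathbb D)}$. Let $f_0=1,f_1,f_2,\dots$ now denote an orthonormal basis of $L^2(\mathbb D)$. We obtain
\[
G^1(\eps(s,0))=G'_s+\sum_a\kappa_a\sum_{\nu\ge0}(f_\nu V'_a)\otimes(f_\nu V'_a).
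\]
If $B=d\beta$ has finite energy, then $\iota_{\partial_z}B=0$ on $U_a$. Hence the period of $\beta$ along $\{y\}\times\R/\Z$ does not depend on $y$, and $Q^1(f_\nu V'_a,B)=0$ for $\nu\ge1$. All eigenvectors of either problem have finite energy. So the terms with $\nu\ge1$ can be dropped, which proves the claim.

Next, $G'_s\le G_s$ by monotonicity, and the two energies agree on $\cB_j$. By \eqref{eq:dual} and Lemma \ref{lem:holes}(ii), $G'_{s_j}\to G_s$ weakly whenever $j\to\infty$ and $s_j\to s$. As before, the convergence is then strong, and so is that of the square roots. Define operators $W_s,W'_s:\cB\oplus\R^q\to\cB$ by
\[
W_s(B,c)=G_s^{1/2}B+\sum_ac_a\sqrt{\kappa_a}\,V_a,\qquad
W'_s(B,c)=(G'_s)^{1/2}B+\sum_ac_a\sqrt{\kappa_a}\,V'_a .
\]
Then $WW^*=G+P$, and $W'W'^*$ is the operator \eqref{eq:model}. Moreover $W=W'$ over $\partial X$.

We compare $W^*Q^1W$ with $W'^*Q^1W'$ entry by entry. The $\cB$--$\cB$ entries differ by $o(1)$ in norm, because $Q^1$ is compact. The $\R^q$--$\R^q$ entries differ by $O(\Phi^2)$, by \eqref{eq:links}. Wherever some $\kappa_a\ne0$, the range of $(G'_s)^{1/2}$ lies in $\cB_j$. So by \eqref{eq:links} the mixed entries differ by at most $C\delta+o(1)$. These estimates are uniform in $s$, and $C$ depends only on $g_s$ and the $\kappa_a$. Fix $\delta$ small enough. By Lemma \ref{lem:flag}, the curl problems have the required property for all large $j$.

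\emph{Step 3: the function problem.} Write $\sigma=\max\{u(s),\sigma_j\}$, and let $D'$ and $m'=v(\eps')$ be the energy and density of our metric. Outside $H$ they agree with those of $g_s$. Where some $\kappa_a\neq0$ we have $\sigma=\sigma_j$, and $m'\le C_j\sigma_j^2$ on $H$, since the $e_a$ have rank one and disjoint supports. For $\sigma_j$ small enough it follows that $m'\le C\sigma^{3/2}$ on $H$ for all $s$, with $C$ independent of $j$. By the H\"older, Sobolev and Poincar\'e inequalities on $M$,
\begin{equation}\label{eq:mass}
\begin{split}
\int_Hf^2m'&\le C\sigma^{3/2}(\vol H)^{2/3}\Big(\int_M|df|^2+\int_{M\setminus H}f^2\Big)\\
&\le C(\vol H)^{2/3}\Big(D'(f)+\int_Mf^2m'\Big).
\end{split}
\end{equation}

Let $j\to\infty$ and $s_j\to s$. Consider $k$ orthonormal eigenfunctions of mean zero for $\eps'_{s_j}$, with bounded Laplace eigenvalues. Restrict them to $M\setminus H_j$ and extend them by Lemma \ref{lem:holes}(iii). Along a subsequence the extensions converge weakly in $H^1$ and strongly in $L^2$. By \eqref{eq:mass} and $\vol H_j\to0$, the limits are orthonormal and have mean zero for $g_s$. The energy of each linear combination can only drop in the limit. Min-max therefore gives
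\begin{equation}\label{eq:liminf}
\liminf_j\lambda_k(\eps'_{s_j})\ge\lambda_k(g_s)\qquad\text{for every }k .
\end{equation}

For the opposite bound, choose $\zeta\in C_c^\infty(H)$ with values in $[0,1]$ and equal to $1$ on all $U_a$. Choose a continuous $\chi:X\to[0,1]$ that equals $1$ on the supports of the $\kappa_a$ and is supported where $u=0$. Represent the elements of the blocks of $g_s$ by functions $f$ of mean zero, and map $f$ to $\tilde f=(1-\chi(s)\zeta)f$. The tensors $\kappa_ae_a$ contribute nothing to $D'(\tilde f)$. The energy of $\tilde f$ in $H$ is $O(\vol H)$ where $\chi=0$, and is at most $C_j\sigma_j$ where $\chi\ne0$. So for $\sigma_j$ small enough, the energy and the form $Q^0$ of $\tilde f$ converge to those of $f$, uniformly for normalized $f$ and $s\in X$.

Let $F_i$ be the image of the sum of the first $i$ blocks. By this convergence and \eqref{eq:liminf}, the $F_i$ satisfy the hypotheses of Lemma \ref{lem:flag} for large $j$. Over $\partial X$ they are unchanged, so the function problem is imitated as well. Mollification completes the proof.
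\end{proof}

\subsection{The curl operator and the Hodge Laplacian}\label{sub:hodge}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
We start with (b). Fix ranks $k_i^0,k_i^+,k_i^-$. It suffices to prove (E) for the set of metrics with these ranks and for frames of the coloured blocks. When $X$ is a point, this shows that the set is nonempty.

By the Hodge decomposition, the blocks of colour $0$ are those of the function problem. The blocks of colours $\pm$ are, through $d$, those of the two curl problems. Extend the given metrics and frames to the collar $\frac12\le|s|\le1$, radially constant. By (E) for the Laplace--Beltrami operator, the metrics extend to a family $g_s$ over $X$ which has the gaps prescribed by the nonzero $k_i^0$, and over which the frames of colour $0$ extend. Let $(\eps_s,m_s)$ be the associated media.

Choose continuous functions $0<c_1<\dots<c_r$ on $X$ with two properties. First, exactly $k_1^0+\dots+k_i^0$ nonzero Laplace--Beltrami eigenvalues lie below $c_i$, and none equals it. Second, on the collar $c_i$ lies in the $i$-th prescribed gap of the Hodge Laplacian. These conditions are convex and can be met locally, so a partition of unity gives such functions. We use the thresholds $1/c_i$ for the function problem and $\tau_i=c_i^{-1/2}$ for both curl problems.

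We first solve the curl part of the extension problem abstractly. The form $Q^1$ is definite on each block of colour $\pm$, and distinct blocks are $Q^1$-orthogonal. So we may take the given frames $x_l(s)\in\cB$ of these blocks to satisfy $Q^1(x_l,x_{l'})=\pm\delta_{ll'}$.

Such a system extends over $X$. To see this, take a fixed system $y_l$ with the same signs, consisting of eigenvectors of $Q^1$ with very small eigenvalues. Since the vectors $|Q^1|^{1/2}x_l(s)$ range over a compact set, the numbers $Q^1(x_l(s),y_{l'})$ are uniformly small. The Gram--Schmidt process for $Q^1$, applied to $x_l\cos\vartheta+y_l\sin\vartheta$ for $0\le\vartheta\le\pi/2$, then contracts the family to a point.

Write $G_s=G^1(\eps_s)$. On the collar, let $(a_{ll'})$ be the block diagonal matrix which represents $\pm G_sQ^1$ on the blocks of colour $\pm$ in these frames. It is symmetric, and its $i$-th block of either colour has spectrum in $(\tau_i,\tau_{i-1})$. This condition is convex, so the matrices extend over $X$ subject to it. Put
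\[
G^{\mathrm{fin}}_s=\sum_{l,l'}a_{ll'}(s)\,x_l(s)\otimes x_{l'}(s),\qquad
\tilde G_s=(1-\chi(s))G_s+\chi(s)G^{\mathrm{fin}}_s,
\]
with $\chi$ as in the proof of Theorem \ref{thm:laplace}. The operator $G^{\mathrm{fin}}Q^1$ acts on the span of the $x_l$ by the matrices $\pm(a_{ll'})$, and vanishes on the $Q^1$-orthogonal complement. On the collar, $\tilde GQ^1$ therefore has the same blocks as $GQ^1$, and its remaining eigenvalues are multiplied by $1-\chi$. Inside the collar, $\tilde G=G^{\mathrm{fin}}$. Thus the $\tau_i$ are thresholds for $(\tilde G,\pm Q^1)$ on all of $X$, and the $x_l$ are frames of the blocks.

Put $t(s)=\max\{1-\chi(s),t_0\}$ with $t_0>0$ small. By a partition of unity on $X$ and the density of smooth forms in $\cB$, we can approximate $\chi G^{\mathrm{fin}}$ uniformly in norm by a family $P_s$ as in Proposition \ref{prop:tubes}. By Lemma \ref{lem:weak}, we may assume that $(tG+P,\pm Q^1)$ imitate $(\tilde G,\pm Q^1)$.

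Now consider the media $(t\eps_s,tm_s)$. Their function problem has the same eigenvalues and eigenvectors as that of $g_s$, and $G^1(t\eps)=tG$. Also $v(t\eps)=t^3m\le tm$, with equality over $\partial X$. Proposition \ref{prop:density} replaces these media by metrics $g'_s$ such that the function problem of $g'$ and the families $(G^1(g')+P,\pm Q^1)$ imitate the three families just constructed. Proposition \ref{prop:tubes} then gives metrics $g''_s$ whose own three problems imitate these.

The family $g''$ agrees with the given one over $\partial X$. No $c_i$ is an eigenvalue of its Hodge Laplacian, the blocks between consecutive $c_i$ have the prescribed coloured ranks, and the given frames extend. This proves (E), and hence (b).

For (a), extend the metrics from the collar in any way, and use no thresholds for the function problem. Choose separate thresholds for the two curl problems, lying in the prescribed gaps over the collar. The rest of the argument is unchanged.
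\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:simple} and \ref{cor:extension}]
For $\mathbf k=(1,\dots,1)$, the decompositions in Theorem \ref{thm:hodge}(b) are the words in three colours. Each component is weakly equivalent to $(\R P^\infty)^N=K((\Z/2)^N,1)$. The isomorphism of fundamental groups sends a loop to the holonomies of the $N$ eigenline bundles. This gives Corollary \ref{cor:simple} for the Hodge Laplacian, and Theorems \ref{thm:laplace} and \ref{thm:hodge}(a) give the other two cases.

In Corollary \ref{cor:extension}, an extension of the blocks is the same as an extension of the classifying map over $Y$. Such a map lifts through a weak equivalence, up to homotopy relative to $Z$. Taking $Z=\emptyset$ gives the last assertion.
\end{proof}

\end{document}
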